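\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\la}{\lambda}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathfrak{M}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of sharp spectral projection estimates]{A Short Proof of the Sharp Spectral Projection Estimate for the Torus at $p=\frac{2(n+1)}{n-1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Pezzi's sharp $L^2\to L^{p_c}$ estimate, $p_c=\frac{2(n+1)}{n-1}$, for spectral projections on flat tori. It covers every torus, every dimension $n\geq 2$, and all windows of width between $\la^{-1+\kappa}$ and $1$. We sort the frequencies according to how well their directions are approximated by lattice directions. In each class the Euclidean Stein--Tomas theorem gains a power of a parameter $r$, while decoupling loses only $r^\epsilon$. No microlocal cutoffs, bilinear estimates, or counts of lattice points in caps are needed.
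\end{abstract}
\maketitle

\section{Introduction}
\subsection{Setting up the problem}
This paper is about the $L^p$ size of functions on a flat torus whose frequencies lie in a thin annulus. Fix $n\geq 2$ and a lattice $L^*\subset\R^n$ of full rank, and give $\T^n=\R^n/L^*$ its Haar probability measure. The lattice of frequencies is
\[
\Lambda=\{k\in\R^n:\ k\cdot m\in 2\pi\Z\ \text{ for all } m\in L^*\}.
\]
The functions $e^{ik\cdot x}$, $k\in\Lambda$, form an orthonormal basis of eigenfunctions of $\sqrt{-\Delta}$, with eigenvalues $|k|$. The spectral projection onto $[\la-\delta,\la+\delta]$ is therefore
\[
P_{\la,\delta}f=\sum_{k\in\Lambda\cap A_{\la,\delta}}\hat f(k)e^{ik\cdot x},
\qquad
A_{\la,\delta}=\{\xi\in\R^n:\ \bigl||\xi|-\la\bigr|\leq\delta\}.
\]
Throughout, $\la\geq1$ and $\delta\leq 1$. For $\delta=1$, Sogge \cite{So} found the sharp $L^2\to L^p$ bounds on every closed manifold. They change form at the Stein--Tomas exponent $p_c=\frac{2(n+1)}{n-1}$. For narrower windows on the torus, the following is expected.

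\begin{conjecture}[Germain--Myerson, \cite{GM}]\label{conj}
If $\kappa\in(0,1]$ is fixed, $\delta\geq\la^{-1+\kappa}$ and $p\geq2$, then
\[
\|P_{\la,\delta}\|_{2\to p}\leq C\Bigl((\la\delta)^{\frac{n-1}{2}(\frac12-\frac1p)}+\la^{\frac{n-1}{2}-\frac np}\delta^{\frac12}\Bigr).
\]
\end{conjecture}

For $p\leq p_c$ the first term dominates, and a Knapp example shows that it cannot be improved \cite[Section 3]{GM}. In this range Germain--Myerson, following Hickman \cite{Hi}, deduced the conjecture up to a factor $C_\epsilon\la^\epsilon$ from the decoupling theorem of Bourgain--Demeter \cite{BD}. That factor was removed by Blair--Huang--Sogge \cite{BHS} for rectangular tori and $\delta\geq\la^{-\frac1{n+3}+\epsilon}$, and by Demeter--Germain \cite{DG} for $\R^2/\Z^2$ and $p<6$. Pezzi then removed it in general. His theorem is the one we reprove.

\begin{theorem}[Sharp bounds up to $p_c$, {\cite[Theorem 1.3]{Pe}}]\label{main}
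Let $\kappa\in(0,1]$. There is a constant $C=C(n,\kappa,L^*)$ such that, whenever $\la^{-1+\kappa}\leq\delta\leq1$,
\begin{equation}\label{critical}
\|P_{\la,\delta}\|_{2\to p_c}\leq C(\la\delta)^{\frac1{p_c}},
\end{equation}
and consequently
\begin{equation}\label{subcritical}
\|P_{\la,\delta}\|_{2\to p}\leq C(\la\delta)^{\frac{n-1}{2}(\frac12-\frac1p)},\qquad 2\leq p\leq p_c.
\end{equation}
\end{theorem}

Later work on related questions includes \cite{GMP} on three-dimensional tori, \cite{Qu} on lossless Strichartz estimates, \cite{XZ} on eigenfunctions of $\R^2/\Z^2$, and \cite{Zh} on logarithmic windows for more general manifolds. The only earlier proof of Theorem \ref{main} in its full range that we know of is the one in \cite{Pe}.

\begin{remark}
We quote three results: Minkowski's convex body theorem, the Stein--Tomas theorem, and decoupling for the sphere in $\R^n$. The two analytic results also underlie \cite{Pe}, the first in the form of Sogge's estimate. An input as strong as decoupling is to be expected, since taking $\kappa$ small in \eqref{critical} recovers the $O_\epsilon(\la^\epsilon)$ bound of \cite{BD} for the $L^{p_c}$ norms of normalized toral eigenfunctions.
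\end{remark}

\subsection{Notation}
The constants in $\lesssim$, $\sim$ and $O(1)$ depend only on $n$, $\kappa$, $L^*$ and any parameter shown as a subscript. The direction of a vector $\xi\neq0$ is $\bar\xi=\xi/|\xi|$. The \emph{cap} with center $\nu_0\in S^{n-1}$ and radius $\theta$ is $\{\nu\in S^{n-1}:|\nu-\nu_0|\leq\theta\}$. A \emph{box} is a closed rectangular box in $\R^n$ of positive volume, centered at the origin, with any orientation. It is \emph{empty} if it contains no nonzero point of $\Lambda$. The \emph{spectrum} of a function on $\T^n$ is the set of $k\in\Lambda$ with $\hat f(k)\neq0$. We will use the identities
\begin{equation}\label{exponents}
\frac12-\frac1{p_c}=\frac1{n+1},\qquad \frac{n-1}2-\frac n{p_c}=\frac1{p_c}.
\end{equation}
The hypothesis of Theorem \ref{main} is in force from now on, so $\la\delta\geq\la^\kappa\geq1$. We also assume $\la\geq2$, since otherwise there are $O(1)$ frequencies and the theorem is trivial.

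\subsection{An outline of the argument}
The proof in \cite{Pe} expands $(P_{\la,\delta}f)^2$ into diagonal and far terms. The diagonal terms are estimated with the microlocal cutoffs and wave kernel bounds of \cite{BHS}. The far terms require a Whitney decomposition, decoupling, the cap counting theorem of \cite{GM}, and a bilinear $L^4$ estimate. Our argument is linear and rests on two observations.

First, suppose that each frequency of $f$ can be thickened by the same empty box $B$ without leaving an annulus of width $O(\delta)$. Then the Euclidean Stein--Tomas theorem gives \eqref{critical} for $f$ with the extra factor $(\delta/|B|)^{1/(n+1)}$. In a narrow sector whose direction avoids those of the short vectors of $L^*$, we find such a box of volume $\sim r\delta$. Here $r$ measures how well the short vectors are avoided.

Second, the directions of lattice vectors of length at most $r^{O(1)}$ are $r^{-O(1)}$-separated. Narrow sectors around them can therefore be decoupled at that coarse scale. This costs $r^\epsilon$ rather than $\la^\epsilon$, and the gain from the first observation pays for it.

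Several ideas are borrowed. Paying for decoupling with a power gain away from exceptional directions is the strategy of \cite{DG} and \cite{Pe}. That the exceptional directions are close to those of short lattice vectors appears in the proof of \cite[Theorem 4.1]{GM}, and for $n=2$ in \cite[Section 2]{BD}. Passing from $\T^n$ to $\R^n$ by multiplying by a band-limited function is standard; see \cite{GM,DG}. Our decomposition is modeled on the major arcs of the circle method, which Bourgain \cite{Bo} used, in the time variable, to remove $\epsilon$-losses from periodic Strichartz estimates. What appears to be new is the use of long empty boxes together with decoupling at a scale set by the lattice directions.

\section{A decomposition by directions}\label{decompSection}
Put $b=2+2n/\kappa$. Let $r_0\geq2$ be a constant, depending only on $n$ and $L^*$, that is large enough for Lemmas \ref{stop} and \ref{box} below. For $r\geq r_0$ define the set of \emph{major caps}
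\[
\M(r)=\bigcup_{\substack{m\in L^*\\ 0<|m|\leq r^b}}\Bigl\{\nu\in S^{n-1}:\ |\nu-\bar m|\leq\frac\delta r\Bigr\}.
\]
These caps cover the sphere once $r$ is large. The next lemma is the only place where we need $\kappa>0$.

\begin{lemma}\label{stop}
If $r\geq r_0$ and $\M(r)\neq S^{n-1}$, then $r^4\leq\la\delta$.
\end{lemma}

\begin{proof}
Take a unit vector $\nu\notin\M(r)$ and a point $m\in L^*$ within $O(1)$ of $\frac12r^b\nu$. As $r_0$ is large, $0<|m|\leq r^b$ and $|\nu-\bar m|\leq r^{1-b}$. Hence $\delta/r<r^{1-b}$, which says that $r^{2n/\kappa}<\delta^{-1}\leq\la$. Thus $r^4\leq r^{2n}\leq\la^\kappa\leq\la\delta$.
\end{proof}

Define $r_{j+1}=r_j^2$ for $j\geq0$. By Lemma \ref{stop}, for each $k\in\Lambda\cap A_{\la,\delta}$ there is a least $j\geq0$ with $\bar k\in\M(r_j)$. We call it the \emph{generation} of $k$, and write $S_j$ for the set of frequencies of generation $j$. Each generation satisfies \eqref{critical} with a summable gain.

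\begin{proposition}\label{generation}
If $j\geq0$ and $f$ has spectrum in $S_j$, then
\[
\|f\|_{p_c}\lesssim r_j^{-\frac1{4(n+1)}}(\la\delta)^{\frac1{p_c}}\|f\|_2 .
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main} assuming Proposition \ref{generation}]
Write $P_{\la,\delta}f=\sum_jf_j$, where $f_j$ has spectrum in $S_j$. Since $\|f_j\|_2\leq\|f\|_2$ and $\sum_jr_j^{-1/(4(n+1))}\lesssim1$, the triangle inequality gives \eqref{critical}. Interpolating with $\|P_{\la,\delta}\|_{2\to2}\leq1$ gives \eqref{subcritical}.
\end{proof}

Section \ref{boxSection} constructs the empty boxes. Section \ref{genSection} proves Proposition \ref{generation} from two estimates on $\T^n$, and Section \ref{transferSection} derives those estimates from their Euclidean counterparts.

\section{Finding empty boxes}\label{boxSection}
A box with $n-1$ sides of small constant length and one side of length $\sim\delta$ is empty for trivial reasons. Away from the major caps, the volume can be increased by a factor $r$. We use Minkowski's theorem \cite[Chapter III]{Ca}: a convex set that is symmetric about the origin and has volume greater than $2^n\det L^*$ contains a nonzero point of $L^*$.

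\begin{lemma}\label{box}
Let $r\geq r_0$ and $\nu\in S^{n-1}\setminus\M(r)$. Then there is an empty box
\[
B\subset\{\xi:\ |\xi|\leq r^2,\ |\xi\cdot\nu|\leq\delta\}\qquad\text{with}\qquad|B|\sim r\delta .
\]
\end{lemma}

\begin{proof}
Apply Minkowski's theorem to a cylinder with axis $\R\nu$, radius $r^{-2}$, and length a large constant times $r^{2(n-1)}$. This gives a nonzero $m\in L^*$ within $r^{-2}$ of the axis. We have $|m|\leq r^b$, since $b>2n$ and $r_0$ is large. Replacing $m$ by $-m$ if necessary, choose orthonormal coordinates in which
\[
\nu=(0,\dots,0,1),\qquad\bar m=(\sin\alpha,0,\dots,0,\cos\alpha),\qquad0\leq\alpha\leq\tfrac\pi2 .
\]
The choice of $m$ and the hypothesis $\nu\notin\M(r)$ give, respectively,
\begin{equation}\label{angle}
|m|\sin\alpha\leq r^{-2},\qquad\qquad\frac\delta r<|\nu-\bar m|\leq2\sin\alpha .
\end{equation}
For a small constant $c=c(n,L^*)>0$, let
\[
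B=[-cr^2,cr^2]\times[-c,c]^{n-2}\times[-c\delta/r,c\delta/r].
\]
This box has the required volume and lies in the required set.

To see that it is empty, let $\xi\in\Lambda\cap B$. By \eqref{angle} we have $|\xi_n|\leq2c\sin\alpha$, and so
\[
|m\cdot\xi|\leq|m|\sin\alpha\,(cr^2+2c)\leq3c<2\pi .
\]
Since $m\cdot\xi\in2\pi\Z$, this forces $m\cdot\xi=0$. Therefore
\[
|\xi_1|\sin\alpha=|\xi_n|\cos\alpha\leq2c\sin\alpha .
\]
As $\sin\alpha>0$, every coordinate of $\xi$ is at most $2c$ in absolute value. For small $c$ this implies $\xi=0$.
\end{proof}

\section{Handling one generation}\label{genSection}
\subsection{Two transferred estimates}
The first estimate converts the volume of an empty box into a gain.

\begin{lemma}[Stein--Tomas on a sector]\label{sector}
Let $1\leq\rho\leq(\la\delta)^{1/2}$, let $\nu\in S^{n-1}$, and let $B\subset\{\xi:|\xi|\leq\rho,\ |\xi\cdot\nu|\leq\delta\}$ be an empty box. If $f$ has spectrum in $\{k\in A_{\la,\delta}:|\bar k-\nu|\leq2\delta/\rho\}$, then
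\[
\|f\|_{p_c}\lesssim\Bigl(\frac\delta{|B|}\Bigr)^{\frac1{n+1}}(\la\delta)^{\frac1{p_c}}\|f\|_2 .
\]
\end{lemma}

The second is the periodic form of decoupling. Its loss depends only on the angular scale $\theta$.

\begin{lemma}[Decoupling at scale $\theta$]\label{decouple}
Let $(\delta/\la)^{1/2}\leq\theta\leq1$ and let $V\subset S^{n-1}$ be $\theta$-separated. For each $v\in V$, let $f_v$ have spectrum in $\{k\in A_{\la,\delta}:|\bar k-v|\leq\theta\}$. Then for every $\epsilon>0$,
\[
\Bigl\|\sum_{v\in V}f_v\Bigr\|_{p_c}\lesssim_\epsilon\theta^{-\epsilon}\Bigl(\sum_{v\in V}\|f_v\|_{p_c}^2\Bigr)^{1/2}.
\]
\end{lemma}

\subsection{Bounding a generation assuming the transferred estimates}

\begin{proof}[Proof of Proposition \ref{generation}]
First let $j=0$. The set $\M(r_0)$ is a union of $O(1)$ caps of radius at most $\delta$, and we split $f$ accordingly. For a cap with center $\nu$, apply Lemma \ref{sector} with $\rho=1$ and $B=[-c,c]^{n-1}\times[-c\delta,c\delta]$, where the last axis is $\R\nu$ and $c$ is a small constant. This box is empty and $|B|\sim\delta$. Since $r_0\sim1$, the required bound follows.

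Now let $j\geq1$ and put $r=r_{j-1}$, so that
\begin{equation}\label{between}
\bar k\in\M(r^2)\setminus\M(r)\qquad\text{for all }k\in S_j .
\end{equation}
We may assume $S_j\neq\emptyset$. Then $r^2\leq(\la\delta)^{1/2}$ by Lemma \ref{stop}, so the scale
\[
\theta=\max\{r^{-4b},\ \delta/r^2\}
\]
satisfies $(\delta/\la)^{1/2}\leq\theta\leq1$. Let $V$ be a maximal $\theta$-separated subset of $S^{n-1}$. Partition $S_j$ into sets $S_j^v$, $v\in V$, such that $|\bar k-v|\leq\theta$ for $k\in S_j^v$. Let $f=\sum_vf_v$ be the corresponding orthogonal decomposition.

We claim that the directions of the frequencies in each $S_j^v$ are covered by $O(1)$ caps of radius $\delta/r^2$. If $\theta=\delta/r^2$, one cap suffices. Suppose that $\theta=r^{-4b}$. Two linearly independent vectors $m,m'\in L^*$ span a parallelogram of area $\gtrsim1$, because this is true in $\Z^n$ and $L^*$ is a linear image of $\Z^n$. That area is at most $|m||m'||\bar m-\bar m'|$. Hence the distinct centers of the caps forming $\M(r^2)$ are separated by $\gtrsim r^{-4b}=\theta$. These caps have radius $\delta/r^2\leq\theta$, so only $O(1)$ distinct ones come within $\theta$ of $v$. By \eqref{between}, this proves the claim.

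Split $S_j^v$ into $O(1)$ nonempty pieces, each with its directions in one such cap. In a given piece, let $\nu$ be the direction of any one frequency. All directions in the piece are within $2\delta/r^2$ of $\nu$, and $\nu\notin\M(r)$ by \eqref{between}. So Lemma \ref{sector} applies to the piece, with $\rho=r^2$ and the box of Lemma \ref{box}. Adding the pieces, we obtain
\[
\|f_v\|_{p_c}\lesssim r^{-\frac1{n+1}}(\la\delta)^{\frac1{p_c}}\|f_v\|_2 .
\]
Lemma \ref{decouple}, the bound $\theta\geq r^{-4b}$, and orthogonality now give
\[
\|f\|_{p_c}\lesssim_\epsilon r^{4b\epsilon}\Bigl(\sum_{v\in V}\|f_v\|_{p_c}^2\Bigr)^{1/2}\lesssim r^{4b\epsilon-\frac1{n+1}}(\la\delta)^{\frac1{p_c}}\|f\|_2 .
\]
Take $\epsilon=\frac1{8b(n+1)}$ and recall that $r=r_j^{1/2}$.
\end{proof}

\begin{remark}
The argument for $j=0$ applies to a sector of aperture $\delta$ in any direction. It replaces the microlocal analysis in Sections 5 and 6 of \cite{Pe}.
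\end{remark}

\section{Proving the transferred estimates}\label{transferSection}
Both lemmas come from one identity. For a trigonometric polynomial $f$ on $\T^n$, a function $\phi\in L^{p_c}(\R^n)$ and a point $y\in\T^n$, define a function on $\R^n$ by
\[
T_yf(x)=f(x+y)\phi(x).
\]
Integrating first in $y$ shows that
\begin{equation}\label{average}
\Bigl(\int_{\T^n}\|T_yf\|_{L^{p_c}(\R^n)}^{p_c}\,dy\Bigr)^{1/p_c}=\|f\|_{L^{p_c}(\T^n)}\|\phi\|_{L^{p_c}(\R^n)} .
\end{equation}
If $f$ has spectrum $S$, then the Fourier transform of $T_yf$ is supported in $S+\operatorname{supp}\hat\phi$.

\subsection{Proving Lemma \ref{sector}}
Let $\sigma_t$ be surface measure on the sphere $|\xi|=t$. By scaling and \eqref{exponents}, the restriction theorem for the unit sphere takes the following form.

\begin{theorem}[Stein--Tomas, \cite{To}, {\cite[Chapter IX]{St}}]
For all $t>0$ and $g\in L^2(\sigma_t)$,
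\[
\Bigl\|\int e^{ix\cdot\xi}g(\xi)\,d\sigma_t(\xi)\Bigr\|_{L^{p_c}(\R^n)}\leq C(n)\,t^{\frac1{p_c}}\|g\|_{L^2(\sigma_t)} .
\]
\end{theorem}

Integrate this over the $t>0$ with $|t-\la|\leq9\delta$, then apply Cauchy--Schwarz in $t$ and Plancherel's theorem. For $F\in L^2(\R^n)$ the result is
\begin{equation}\label{thick}
\|F\|_{L^{p_c}(\R^n)}\lesssim\la^{\frac1{p_c}}\delta^{\frac12}\|F\|_{L^2(\R^n)}\qquad\text{if }\operatorname{supp}\hat F\subset A_{\la,9\delta}.
\end{equation}

\begin{proof}[Proof of Lemma \ref{sector}]
Let $k$ be in the spectrum of $f$ and let $\xi\in B$. Then $|\bar k\cdot\xi|\leq|\nu\cdot\xi|+|\bar k-\nu||\xi|\leq3\delta$. Also $|\xi|^2\leq\la\delta$ and $|k|\geq\la/2$. Hence
\[
\bigl||k+\xi|-|k|\bigr|=\frac{\bigl|2k\cdot\xi+|\xi|^2\bigr|}{|k+\xi|+|k|}\leq2|\bar k\cdot\xi|+\frac{|\xi|^2}{|k|}\leq8\delta ,
\]
so that $k+B\subset A_{\la,9\delta}$.

Take $\phi(x)=\int_{\frac12B}e^{ix\cdot\xi}\,d\xi$. After a linear change of variables, $\phi$ is a multiple of $\prod_{i=1}^n\frac{\sin x_i}{x_i}$, and we find $\|\phi\|_q\sim|B|^{1-1/q}$ for $q=2$ and $q=p_c$. Moreover,
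\[
T_yf(x)=\sum_k\hat f(k)e^{ik\cdot y}\int_{k+\frac12B}e^{ix\cdot\xi}\,d\xi .
\]
The sets $k+\frac12B$ are pairwise disjoint because $B$ is empty. By Plancherel's theorem, $\|T_yf\|_2=\|f\|_2\|\phi\|_2$ for every $y$. Applying \eqref{thick} to each $T_yf$ and using \eqref{average}, we get
\[
\|f\|_{p_c}\lesssim\la^{\frac1{p_c}}\delta^{\frac12}\frac{\|\phi\|_2}{\|\phi\|_{p_c}}\|f\|_2
\sim(\la\delta)^{\frac1{p_c}}\Bigl(\frac\delta{|B|}\Bigr)^{\frac12-\frac1{p_c}}\|f\|_2 .
\]
By \eqref{exponents}, this is the stated bound.
\end{proof}

\subsection{Proving Lemma \ref{decouple}}
We use decoupling for the sphere in its usual formulation for boundedly overlapping pieces, dilated by $\la$.

\begin{theorem}[Bourgain--Demeter, {\cite[Theorem 1.1]{BD}}]\label{BD}
Let $0<\theta\leq1$ and let $V\subset S^{n-1}$ be $\theta$-separated. For each $v\in V$, let $F_v$ be a Schwartz function on $\R^n$ whose Fourier transform is supported in $\{\xi\in A_{\la,2\la\theta^2}:|\xi-\la v|\leq3\la\theta\}$. Then for every $\epsilon>0$,
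\[
\Bigl\|\sum_{v\in V}F_v\Bigr\|_{L^{p_c}(\R^n)}\leq C(n,\epsilon)\,\theta^{-\epsilon}\Bigl(\sum_{v\in V}\|F_v\|_{L^{p_c}(\R^n)}^2\Bigr)^{1/2}.
\]
\end{theorem}

\begin{proof}[Proof of Lemma \ref{decouple}]
Take a nonzero Schwartz function $\phi$ with $\hat\phi$ supported in $\{|\xi|\leq\delta\}$. Since $\delta\leq\la\theta^2$, every $\xi$ in the Fourier support of $T_yf_v$ satisfies
\[
\bigl||\xi|-\la\bigr|\leq2\delta\leq2\la\theta^2,\qquad|\xi-\la v|\leq2\delta+\la\theta\leq3\la\theta .
\]
Theorem \ref{BD} therefore gives, for each $y\in\T^n$,
\[
\Bigl\|T_y\sum_{v\in V}f_v\Bigr\|_{L^{p_c}(\R^n)}^2\lesssim_\epsilon\theta^{-2\epsilon}\sum_{v\in V}\|T_yf_v\|_{L^{p_c}(\R^n)}^2 .
\]
Take the $L^{p_c/2}(\T^n)$ norm in $y$ of both sides, using the triangle inequality on the right. By \eqref{average},
\[
\Bigl\|\sum_{v\in V}f_v\Bigr\|_{p_c}^2\|\phi\|_{p_c}^2\lesssim_\epsilon\theta^{-2\epsilon}\sum_{v\in V}\|f_v\|_{p_c}^2\|\phi\|_{p_c}^2 .
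\]
Dividing by $\|\phi\|_{p_c}^2$ proves the lemma and completes the proof of Theorem \ref{main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BHS} M. D. Blair, X. Huang, and C. D. Sogge, \textit{Improved spectral projection estimates}. J. Eur. Math. Soc.; arXiv:2211.17266.

\bibitem{Bo} J. Bourgain, \textit{Fourier transform restriction phenomena for certain lattice subsets and applications to nonlinear evolution equations. I. Schr\"odinger equations}. Geom. Funct. Anal., 3(2):107--156, 1993.

\bibitem{BD} J. Bourgain and C. Demeter, \textit{The proof of the $l^2$ decoupling conjecture}. Ann. of Math. (2), 182(1):351--389, 2015.

\bibitem{Ca} J. W. S. Cassels, An Introduction to the Geometry of Numbers. Springer, Berlin, 1959.

\bibitem{DG} C. Demeter and P. Germain, \textit{$L^2$ to $L^p$ bounds for spectral projectors on the Euclidean two-dimensional torus}. Proc. Edinb. Math. Soc., 2024; arXiv:2306.14286.

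\bibitem{GM} P. Germain and S. L. Rydin Myerson, \textit{Bounds for spectral projectors on tori}. Forum Math. Sigma, 10:e24, 2022.

\bibitem{GMP} P. Germain, S. L. Rydin Myerson, and D. Pezzi, \textit{Bounds for spectral projectors on the three-dimensional torus}. Ars Inven. Anal., 2026; arXiv:2508.05573.

\bibitem{Hi} J. Hickman, \textit{Uniform $L^p$ resolvent estimates on the torus}. Mathematics Research Reports, 1:31--45, 2020.

\bibitem{Pe} D. Pezzi, \textit{Sharp spectral projection estimates for the torus at $p=\frac{2(n+1)}{n-1}$}. arXiv:2405.02746.

\bibitem{Qu} C. Quinn, \textit{Lossless Strichartz estimates on rectangular tori over short time intervals}. Preprint, arXiv:2601.09895.

\bibitem{So} C. D. Sogge, \textit{Concerning the $L^p$ norm of spectral clusters for second-order elliptic operators on compact manifolds}. J. Funct. Anal., 77(1):123--138, 1988.

\bibitem{St} E. M. Stein, Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals. Princeton University Press, Princeton, NJ, 1993.

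\bibitem{To} P. A. Tomas, \textit{A restriction theorem for the Fourier transform}. Bull. Amer. Math. Soc., 81:477--478, 1975.

\bibitem{XZ} G. Xie and C. Zhang, \textit{Sharp bounds for toral eigenfunctions and threefold additive energy on circles}. Preprint, arXiv:2610.37423.

\bibitem{Zh} C. Zhang, \textit{Sharp logarithmic improvements for spectral projections}. Preprint, arXiv:2612.01971.

\end{thebibliography}
\end{document}
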